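\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\lip}{\mathrm{Lip}^1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Space-filling curves and unitary orbits in $\cs$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacelon, Strung and Vignati showed that traces compute the distance between the unitary orbits of two $K_1$-trivial embeddings of $C(X)$ into a suitably regular simple $\cs$-algebra, provided that $X$ has the $K$-theory of a planar continuum and that measures on $X$ can be transported almost optimally by homeomorphisms. We give a short proof in which both embeddings are modelled, with exactly the right traces, by applying two nearby space-filling curves to a single self-adjoint element. The only metric property of $X$ that is needed is that its balls are connected, and this follows from the transport hypothesis.
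\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weyl \cite{Weyl}, the distance between the unitary orbits of two self-adjoint matrices is the largest error made by the best matching of their eigenvalues. The same is true of unitary matrices \cite{BD}, though not of all normal ones \cite{Holbrook}. In an operator algebra, lists of eigenvalues are replaced by the spectral measures induced by traces. Versions of Weyl's theorem are known for semifinite factors \cite{HN}, for self-adjoint elements of $\mathcal Z$-stable $\cs$-algebras \cite{JST}, and for $\cs$-algebras of real rank zero \cite{HL}.

Jacelon, Strung and Vignati \cite[Theorem 4.11]{JSV} obtained such a formula for unital embeddings $\varphi,\psi\colon C(X)\to A$. Their space $X$ may have any dimension, and their algebra $A$ may be nonnuclear or projectionless. The purpose of this article is to give a simpler proof of their theorem, which is stated in full as Theorem~\ref{main}.

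The method of \cite{JSV} is to move the spectral measures of $\psi$ towards those of $\varphi$ by homeomorphisms of $X$. A homeomorphism cannot split an atom, so both embeddings are first perturbed. A single homeomorphism cannot serve several traces, so $\psi$ is then approximately diagonalised. These steps rest on existence theorems from the classification programme, one of them obtained by an intertwining over an inverse system of polyhedra, and the errors are controlled by a perturbative form of Matui's uniqueness theorem \cite{Matui}. Jacelon later allowed more general $K$-theory and trace spaces for nuclear targets \cite{JMetrics}, and has recently simplified parts of the theory \cite{JHW}. These treatments also combine transport maps with perturbative classification. In real rank zero, Hu and Lin \cite{HL} instead match spectral projections of normal elements, a method that is unavailable for projectionless algebras.

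We replace self-maps of $X$ by paths in $X$. A positive contraction $a\in A$ and a path $\alpha\colon[0,1]\to X$ define a $^*$-homomorphism $f\mapsto(f\circ\alpha)(a)$. Such maps already occur in the proof of \cite[Proposition 4.5]{JSV}, where $\alpha$ comes from Kolesnikov's theorem on continuous images of Lebesgue measure \cite{Kolesnikov}. Our observation is that the transport problem can itself be solved among them. For generic $a$, the spectral measures given by the extremal traces are diffuse and mutually singular. By adding detours to a path, we can then prescribe all of their images at once, exactly, and at essentially the optimal cost. This gives models of $\varphi$ and $\psi$ that are visibly at the right distance from each other.

No existence theorem, diagonalisation or perturbative uniqueness theorem is needed. From classification we use only Matui's theorem that embeddings with \emph{equal} invariants are approximately unitarily equivalent. Some such input is unavoidable, since this is what the formula asserts at distance zero. The other tools are classical, the main ones being Strassen's marriage theorem and Kaplansky's density theorem. Moreover, the detours require only that the balls of $X$ be path-connected. This is evident for intervals, circles and convex sets, so the homeomorphisms constructed in \cite[\S2]{JSV} are not needed for these examples either.

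In \S\ref{paths} we solve the transport problem for paths. In \S\ref{distances} we recall the three distances between embeddings and prove the inequalities that always hold between them. The theorem is deduced in \S\ref{unitaries}, which ends with a discussion of normal elements.

\section{Transporting paths}\label{paths}

Throughout, $(X,d)$ is a nonempty compact metric space, $B(x,r)$ is an open ball, and $U_r=\{x\in X\mid d(x,U)<r\}$ for $U\subseteq X$. For maps $\alpha,\beta$ into $X$ we write $d(\alpha,\beta)=\sup_t d(\alpha(t),\beta(t))$. All measures are Borel probability measures. A measure is \emph{faithful} if it has full support and \emph{diffuse} if it has no atoms. The \emph{optimal matching distance} is the metric
\begin{equation}\label{delta}
\delta(\mu,\nu)=\inf\{r>0\mid \mu(U)\le\nu(U_r)\text{ for all Borel }U\subseteq X\}.
\end{equation}
The condition in \eqref{delta} is symmetric: applied to $U=X\setminus V_r$, it gives $\nu(V)\le\mu(V_r)$. Note also that $\delta(\mu,\nu)\le\diam X$.

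\begin{definition}[{\cite[Definition 2.1]{JSV}}]
A compact path-connected metric space $X$ \emph{admits approximate continuous transport} if, whenever $\mu$ and $\nu$ are faithful and diffuse, there are homeomorphisms $h_n$ of $X$ with $(h_n)_*\nu\to\mu$ weak$^*$ and $\limsup_n d(h_n,\id)\le\delta(\mu,\nu)$.
\end{definition}

We use this property only through the following consequence.

\begin{lemma}\label{balls}
If $X$ admits approximate continuous transport, then its open balls are path-connected.
\end{lemma}

\begin{proof}
We may assume that $X$ has more than one point. Every nonempty open set then contains an arc, and so carries a diffuse measure. Taking a weighted sum over a countable base gives a faithful diffuse measure $\gamma$.

Fix $x,y\in X$ and $\eta>0$. Choose diffuse measures $\sigma$ on an arc $J\subseteq B(x,\eta)$ and $\sigma'$ on $B(y,\eta)$, and put
\[
\nu=\tfrac15(4\sigma+\gamma),\qquad \mu=\tfrac15(2\sigma+2\sigma'+\gamma).
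\]
Then $\delta(\mu,\nu)\le\delta(\sigma',\sigma)\le d(x,y)+2\eta$. Hence there is a homeomorphism $h$ with $d(h,\id)<d(x,y)+3\eta$ such that $h_*\nu$ gives mass greater than $\frac15$ to each of $B(x,\eta)$ and $B(y,\eta)$. The arc $h(J)$ has $h_*\nu$-mass at least $\frac45$, so it meets both balls. It is contained in $B(x,d(x,y)+4\eta)$.

As $\eta\to0$, a subsequence of these arcs converges in the Hausdorff metric to a compact connected set \cite[Theorem 4.17]{Nadler}. This set contains $x$ and $y$, and all of its points are within distance $d(x,y)$ of $x$. So open balls are connected. In particular $X$ is a locally connected continuum, and connected open subsets of such a space are path-connected \cite[Theorem 8.26]{Nadler}.
\end{proof}

Recall Strassen's form of the marriage theorem \cite[Theorem 11]{Strassen}. Let $\lambda$ and $\nu$ be measures on compact metric spaces $S$ and $X$, and let $R\subseteq S\times X$ be closed. If
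\[
\nu(U)\le\lambda(\{t\in S\mid (t,y)\in R\text{ for some }y\in U\})
\]
for every open $U\subseteq X$, then some measure on $R$ has marginals $\lambda$ and $\nu$. In particular, if $\alpha\colon S\to X$ is continuous and $\delta(\alpha_*\lambda,\nu)<s$, this applies to $R=\{(t,y)\mid d(\alpha(t),y)\le s\}$.

The next proposition is the heart of the proof. It is a version of \cite[Theorem 1]{Kolesnikov} for several measures, with control on the position of the path. The use of connectedness to absorb a small amount of misplaced mass is known; compare \cite[Proposition 2.2]{JMetrics}.

\begin{proposition}\label{transport}
Suppose that the open balls of $X$ are path-connected. Let $\lambda_1,\dots,\lambda_m$ be mutually singular diffuse measures on $[0,1]$, and let $\nu_1,\dots,\nu_m$ be faithful measures on $X$. If $\alpha\colon[0,1]\to X$ is a path with $\delta(\alpha_*\lambda_j,\nu_j)<r$ for every $j$, then there is a path $\beta\colon[0,1]\to X$ such that
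\[
d(\alpha,\beta)<r\qquad\text{and}\qquad\beta_*\lambda_j=\nu_j\quad\text{for every }j.
\]
\end{proposition}

\begin{proof}
We first show that, for every sufficiently small $\varepsilon>0$, there is a path $\beta$ with
\begin{equation}\label{approx}
d(\alpha,\beta)<r\qquad\text{and}\qquad\delta(\beta_*\lambda_j,\nu_j)\le3\varepsilon\quad\text{for every }j.
\end{equation}
Fix $s$ with $\max_j\delta(\alpha_*\lambda_j,\nu_j)<s<r$, and suppose that $s+3\varepsilon<r$. By Strassen's theorem there are measures $\pi_j$ on $\{(t,y)\mid d(\alpha(t),y)\le s\}$ with marginals $\lambda_j$ and $\nu_j$. Partition $X$ into finitely many nonempty Borel sets $E_k$ of diameter less than $\varepsilon$, and pick $y_k\in E_k$. By compactness and faithfulness, there is $c>0$ such that $\nu_j(B(x,\varepsilon))\ge c$ for all $x$ and $j$. By mutual singularity, there are disjoint compact sets $K_j\subseteq[0,1]$ with $\lambda_j(K_j)>1-c$.

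Cut $[0,1]$ into finitely many closed intervals $I$, so short that each has $\diam\alpha(I)<\varepsilon$ and meets at most one $K_j$. Suppose that $I$ meets $K_j$ and $\lambda_j(I)>0$. Since $\lambda_j$ is diffuse, we can cut $I$ into closed intervals $I_k$ with
\[
\lambda_j(I_k)=\pi_j(I\times E_k),
\]
one for each $k$ for which the right side is positive. For such $k$, some point of $E_k$ is within distance $s$ of some point of $\alpha(I)$, so $d(\alpha(t),y_k)<s+2\varepsilon$ for all $t\in I$. Choose a closed interval $I_k'$ strictly between the endpoints of $I_k$. We take these large enough that, for each $j$, the intervals $I_k'$ arising from $K_j$ still have total $\lambda_j$-measure greater than $1-c$.

On each $I_k=[p,q]$, let $\beta$ travel from $\alpha(p)$ to $y_k$, rest there throughout $I_k'$, and then travel to $\alpha(q)$, staying inside the path-connected ball $B(\alpha(p),s+2\varepsilon)$. Elsewhere let $\beta=\alpha$. Then $\beta$ is continuous and $d(\alpha,\beta)\le s+3\varepsilon<r$. For every Borel set $U\subseteq X$,
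\[
\beta_*\lambda_j(U)\le c+\sum_{k:\,y_k\in U}\ \sum_I\pi_j(I\times E_k)
=c+\sum_{k:\,y_k\in U}\nu_j(E_k)\le c+\nu_j(U_\varepsilon).
\]
If $U\ne\emptyset$ and $U_{3\varepsilon}\ne X$, then, $X$ being connected, some $x$ has $d(x,U)=2\varepsilon$. The ball $B(x,\varepsilon)$ lies in $U_{3\varepsilon}\setminus U_\varepsilon$ and has $\nu_j$-measure at least $c$, so $\beta_*\lambda_j(U)\le\nu_j(U_{3\varepsilon})$. For all other $U$ this inequality is trivial. This proves \eqref{approx}.

Now choose positive numbers $r_0=s,r_1,r_2,\dots$ with sum less than $r$. Starting from $\alpha_0=\alpha$, repeated use of \eqref{approx} gives paths $\alpha_n$ with $\delta((\alpha_n)_*\lambda_j,\nu_j)<r_n$ and $d(\alpha_n,\alpha_{n+1})<r_n$. They converge uniformly to a path $\beta$ with $d(\alpha,\beta)<r$, and
\[
\delta(\beta_*\lambda_j,\nu_j)\le d(\beta,\alpha_n)+r_n\to0.\qedhere
\]
\end{proof}

\section{Distances between embeddings}\label{distances}

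Let $A$ be a unital $\cs$-algebra with unitary group $\mathcal U(A)$ and nonempty tracial state space $T(A)$. For positive $a,b\in A$, write $a\precsim b$ if $x_n^*bx_n\to a$ for some sequence $(x_n)$ in $A$. Let $\lip(X)$ be the set of $1$-Lipschitz functions $X\to[0,\infty)$. For open $U\subseteq X$, let $f_U\in C(X)$ be any nonnegative function that is nonzero exactly on $U$; recall that $f_U\precsim f_V$ whenever $U\subseteq V$. For a unital $^*$-homomorphism $\varphi\colon C(X)\to A$ and $\tau\in T(A)$, let $\mu_{\varphi^*\tau}$ be the measure that represents $\tau\circ\varphi$.

\begin{definition}[{\cite[Definition 3.1]{JSV}}]
The \emph{unitary}, \emph{Cuntz} and \emph{tracial distances} between unital $^*$-monomorphisms $\varphi,\psi\colon C(X)\to A$ are
\begin{align*}
d_U(\varphi,\psi)&=\sup_{F\subseteq\lip(X)\text{ finite}}\ \inf_{u\in\mathcal U(A)}\ \max_{f\in F}\|u\varphi(f)u^*-\psi(f)\|,\\
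d_W(\varphi,\psi)&=\inf\{r>0\mid\varphi(f_U)\precsim\psi(f_{U_r}),\ \psi(f_U)\precsim\varphi(f_{U_r})\text{ for all open }U\},\\
\delta(\varphi,\psi)&=\sup_{\tau\in T(A)}\delta(\mu_{\varphi^*\tau},\mu_{\psi^*\tau}).
\end{align*}
\end{definition}

The following needs no regularity of $A$ or $X$. The argument is the usual one for positive elements (see \cite[Lemma 1]{RS}), applied to distance functions.

\begin{lemma}\label{lower}
For all such $\varphi$ and $\psi$, we have $\delta(\varphi,\psi)\le d_W(\varphi,\psi)\le d_U(\varphi,\psi)$.
\end{lemma}

\begin{proof}
For $\tau\in T(A)$, the function $b\mapsto\lim_n\tau(b^{1/n})$ respects $\precsim$. So $\varphi(f_U)\precsim\psi(f_{U_r})$ implies $\mu_{\varphi^*\tau}(U)\le\mu_{\psi^*\tau}(U_r)$. Applying this to the open sets $U=V_\varepsilon$, with $V$ Borel and $\varepsilon$ arbitrarily small, gives the first inequality.

For the second, let $d_U(\varphi,\psi)<s<r$ and let $U\neq\emptyset$ be open. The function $f=(r-d(\cdot,U))_+$ belongs to $\lip(X)$ and is a choice of $f_{U_r}$, while $(f-s)_+$ is strictly positive on $U$. Take a unitary $u$ with $\|u\varphi(f)u^*-\psi(f)\|<s$. For positive elements, $\|b-b'\|<s$ implies $(b-s)_+\precsim b'$ \cite[Proposition 2.2]{Rordam}. Therefore
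\[
\varphi(f_U)\precsim(u\varphi(f)u^*-s)_+\precsim\psi(f_{U_r}).
\]
The same holds with $\varphi$ and $\psi$ exchanged.
\end{proof}

\section{From paths to unitaries}\label{unitaries}

We consider the same domains and targets as \cite[\S4]{JSV}.

\begin{definition}
The class $\mathcal C_1$ consists of the simple, separable, unital, exact, infinite-dimensional $\cs$-algebras that have real rank zero, stable rank one, weakly unperforated $K_0$ and finitely many extremal tracial states. The class $\mathcal C_2$ consists of the simple, separable, unital, exact $\cs$-algebras that are $\mathcal Z$-stable and have a unique tracial state. A compact connected metric space $X$ is \emph{$K$-planar} if $K^0(X)\cong\mathbb Z$ and $K^1(X)$ is free abelian, and \emph{$K$-contractible} if moreover $K^1(X)=0$.
\end{definition}

Here is the one classification result that we quote.

\begin{theorem}[{Matui \cite[Theorems 4.7 and 6.6]{Matui}}]\label{matui}
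Let $X$ be a compact connected metric space. Suppose that $A\in\mathcal C_1$, or that $A\in\mathcal C_2$ and $K^1(X)=0$. If unital $^*$-monomorphisms $\varphi,\varphi'\colon C(X)\to A$ satisfy $KL(\varphi)=KL(\varphi')$ and $\tau\circ\varphi=\tau\circ\varphi'$ for all $\tau\in T(A)$, then they are approximately unitarily equivalent.
\end{theorem}

In Matui's notation, $\mathcal C_1=\mathcal T'$ and $\mathcal C_2\subseteq\mathcal C'$. His additional invariant for the class $\mathcal C'$ is a homomorphism defined on $K_1(C(X))$, so it vanishes here.

It remains to find an element of $A$ to which paths can be applied.

\begin{lemma}\label{generic}
Let $A$ be a simple, unital, infinite-dimensional $\cs$-algebra, and let $\tau_1,\dots,\tau_m$ be distinct extremal tracial states. Then there is a positive contraction $a\in A$ whose spectral measures $\lambda_1,\dots,\lambda_m$ with respect to these traces are diffuse and mutually singular.
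\end{lemma}

\begin{proof}
Let $O_n$ be the set of self-adjoint elements of $A$ whose spectral measures $\lambda_j$ have no atom of mass at least $1/n$ and satisfy $\|\lambda_i-\lambda_j\|>2-1/n$ for $i\ne j$. For measures on a compact interval these are weak$^*$-open conditions, so $O_n$ is open in $A_{sa}$. It suffices to show that $O_n$ is dense: Baire's theorem then gives an element of $\bigcap_nO_n$, which we translate and rescale.

The GNS representations of the $\tau_j$ generate $\mathrm{II}_1$ factors $M_j$. They are pairwise disjoint, since a finite factor has only one tracial state. We may therefore regard $A$ as a strongly dense subalgebra of $M_1\oplus\dots\oplus M_m$. Let $a\in A_{sa}$ and $\varepsilon>0$. Approximate $a$ in each $M_j$ by an element with finite spectrum, subdivide the spectral projections, and move the eigenvalues slightly. This gives a self-adjoint $b=(b_1,\dots,b_m)$ with $\|b-a\|\le\varepsilon$, such that the $b_j$ have pairwise disjoint finite spectra and all their eigenprojections have trace less than $1/n$. By Kaplansky's density theorem, $b-a$ is the strong limit of a net of elements $e_\iota\in A_{sa}$ of norm at most $\varepsilon$. The moments of $a+e_\iota$ converge to those of $b$ for each $\tau_j$, so the spectral measures converge weak$^*$. Hence $a+e_\iota\in O_n$ eventually.
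\end{proof}

We can now prove \cite[Theorem 4.11]{JSV}, with a weaker hypothesis on the metric.

\begin{theorem}\label{main}
Let $X$ be a compact, path-connected, $K$-planar metric space that admits approximate continuous transport or, more generally, whose open balls are path-connected. Let $\varphi,\psi\colon C(X)\to A$ be unital $^*$-monomorphisms, where either
\begin{enumerate}[label=(\roman*)]
\item\label{rr0} $A\in\mathcal C_1$ and $K_1(\varphi)=K_1(\psi)=0$, or
\item $A\in\mathcal C_2$ and $X$ is $K$-contractible.
\end{enumerate}
Then
\[
d_U(\varphi,\psi)=\delta(\varphi,\psi)=d_W(\varphi,\psi).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{balls}, the open balls of $X$ are path-connected. By Lemma~\ref{lower}, it is enough to show that $d_U(\varphi,\psi)\le r$ whenever $r>\delta(\varphi,\psi)$.

Let $\tau_1,\dots,\tau_m$ be the extremal tracial states of $A$, and take $a$ and $\lambda_1,\dots,\lambda_m$ from Lemma~\ref{generic}. The measures $\mu_j=\mu_{\varphi^*\tau_j}$ and $\nu_j=\mu_{\psi^*\tau_j}$ are faithful, because $A$ is simple and $\varphi,\psi$ are injective. Proposition~\ref{transport}, applied to a constant path and a radius greater than $\diam X$, gives a path $\alpha$ with $\alpha_*\lambda_j=\mu_j$ for every $j$. Applied to $\alpha$ and $r$, it gives a path $\beta$ with $\beta_*\lambda_j=\nu_j$ for every $j$ and $d(\alpha,\beta)<r$. Define unital $^*$-homomorphisms $\varphi',\psi'\colon C(X)\to A$ by
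\[
\varphi'(f)=(f\circ\alpha)(a),\qquad\psi'(f)=(f\circ\beta)(a).
\]
Then
\begin{equation}\label{close}
\|\varphi'(f)-\psi'(f)\|\le d(\alpha,\beta)<r\quad\text{for every $1$-Lipschitz }f\colon X\to\mathbb C.
\end{equation}

By construction $\tau\circ\varphi'=\tau\circ\varphi$ for each extremal $\tau$, and hence for every $\tau\in T(A)$. In particular $\varphi'$ is injective. The maps $\varphi$ and $\varphi'$ agree on $K_0(C(X))=\mathbb Z[1]$. Both vanish on $K_1$, the latter because it factors through $C([0,1])$. Since $K_*(C(X))$ is free, the universal coefficient theorem \cite{UCT} shows that they have the same class in $KK$, and so in $KL$. By Theorem~\ref{matui}, $\varphi$ is approximately unitarily equivalent to $\varphi'$, and likewise $\psi$ to $\psi'$. Thus $d_U(\varphi,\psi)=d_U(\varphi',\psi')\le r$ by \eqref{close}.
\end{proof}

\begin{remark}\label{cantor}
In case \ref{rr0}, the conclusion holds for every compact connected $K$-planar $X$, with no assumption on its balls. Indeed, the self-adjoint elements whose spectrum contains no interval of length $1/n$ form an open set, which is dense if $A$ has real rank zero. So in Lemma~\ref{generic} we may also require that the spectrum $S$ of $a$ be nowhere dense. Now use continuous maps $S\to X$ in place of paths. In the proof of Proposition~\ref{transport}, choose the endpoints of each $I_k'$ outside $S$, and set $\beta=y_k$ on the clopen set $I_k'\cap S$ and $\beta=\alpha$ elsewhere. No travelling is needed, and since $K^1(S)=0$ the rest of the argument is unchanged.
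\end{remark}

\begin{remark}
Suppose that $X\subseteq\mathbb C$ in Theorem~\ref{main} or Remark~\ref{cantor}, and consider the normal elements $x=\varphi(\id)$ and $y=\psi(\id)$. Taking $f=\id$ in \eqref{close} gives
\begin{equation}\label{normal}
\inf_{u\in\mathcal U(A)}\|uxu^*-y\|\le\delta(\varphi,\psi)=d_W(\varphi,\psi).
\end{equation}
If $x$ and $y$ are both self-adjoint or both unitary, equality holds. For such pairs in a finite factor, the matching distance is at most the norm distance \cite[\S2]{HN}, and we apply this in each $M_j$.

Equality in \eqref{normal} is asserted for more general spectra in \cite[Theorem 4.10 and Corollary 4.12]{JSV}, but it can fail when $X$ is a disc. By \cite{Holbrook}, there are normal $b,b'\in M_3(\mathbb C)$, with spectral measures $\mu,\nu$, and a number $r$ such that $\|b-b'\|<r<\delta(\mu,\nu)$. Let $X$ be a closed disc containing both spectra, and choose a Borel set $U\subseteq X$ with $\mu(U)>\nu(U_r)$. Let $z$ be a normal element with spectrum $X$ in the universal UHF algebra $\mathcal Q$, and put
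\[
x=b^{\oplus n}\oplus z,\qquad y=(b')^{\oplus n}\oplus z\qquad\text{in }M_{3n+1}(\mathcal Q)\cong\mathcal Q.
\]
Both elements have spectrum $X$. Their spectral measures converge in norm to $\mu$ and $\nu$, so for large $n$ the set $U$ shows that $\delta(\varphi,\psi)\ge r>\|x-y\|$. We claim no novelty for this consequence of Holbrook's example; see also the discussion of \cite[Theorem 4.10]{JSV} in \cite[\S3]{JHW}. It does not affect Theorem~\ref{main}, where the unitary distance is tested on all of $\lip(X)$.
\end{remark}

\end{document}
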